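\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof for rainbow matchings in Dirac bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coulson and Perarnau proved that, for some $\mu>0$, a Dirac bipartite graph on $2n$ vertices has a rainbow perfect matching under every $\mu n$-bounded edge colouring. We give a short proof whose only tools are Hall's theorem and Chebyshev's inequality. It applies to arbitrary $\mu n$-bounded systems of conflicts, a case that they left open at the exact minimum degree.
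\end{abstract}

\section{Introduction}

A \emph{Latin square} of order $n$ can be viewed as a proper edge colouring of $K_{n,n}$ with $n$ colours. Its partial transversals are then the \emph{rainbow} matchings, those in which no colour is repeated. Settling a problem of Ryser, Brualdi and Stein for large $n$, Montgomery~\cite{Mon} showed that there is always one with $n-1$ edges.

Perfect matchings can be guaranteed when the colour classes are smaller, even if the colouring is not proper. Call an edge colouring \emph{$k$-bounded} if it uses no colour more than $k$ times.

\begin{theorem}[Erd\H{o}s, Spencer~\cite{ES}]\label{thm:ES}
Under every $(n-1)/16$-bounded edge colouring, $K_{n,n}$ has a rainbow perfect matching.
\end{theorem}

A bipartite graph is \emph{Dirac} if it has $n$ vertices on each side and all its degrees are at least $n/2$. By Hall's theorem such a graph has a perfect matching, and no weaker bound on the minimum degree suffices. Coulson and Perarnau extended Theorem~\ref{thm:ES} to these graphs.

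\begin{theorem}[Coulson, Perarnau~\cite{CP}]\label{thm:main}
There are $\mu>0$ and $n_0$ for which the following holds. Every Dirac bipartite graph on $2n\geq 2n_0$ vertices has a rainbow perfect matching under every $\mu n$-bounded edge colouring.
\end{theorem}

The proof in~\cite{CP} treats robust expanders by switchings and the lopsided local lemma. Any other Dirac bipartite graph splits into two dense pieces, which have to be balanced by a matching between them. Most of the work lies in this case. It involves a nine-condition notion of superextremality, the Moon--Moser theorem, and a technical lemma~\cite[Lemma~10]{CP} ensuring that the colours of the balancing matching do not exhaust any vertex. That lemma is proved by splitting colour multiplicities into dyadic ranges and applying the inequalities of Azuma and Chernoff. A second proof of it, in the sequel on Hamilton cycles~\cite{CP2}, keeps the dyadic ranges and uses a weighted local lemma. We know of no other approach to Theorem~\ref{thm:main}. The related results in~\cite{AHP,GJ} need some slack in the minimum degree.

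\medskip

In this paper we give a short, self-contained proof of a stronger statement. Following~\cite{CP}, a \emph{system of conflicts} for a graph is a family of unordered pairs of distinct edges, and the two edges of such a pair are said to \emph{conflict}. The system is \emph{$k$-bounded} if no edge conflicts with more than $k$ others. A matching is \emph{conflict-free} if it includes none of the pairs.

\begin{theorem}\label{thm:conflicts}
Let $\mu=10^{-14}$ and let $G$ be a Dirac bipartite graph on $2n$ vertices. For every $\mu n$-bounded system of conflicts, $G$ has a conflict-free perfect matching.
\end{theorem}

Coulson and Perarnau obtained this conclusion for minimum degree $(1/2+\eps)n$, with $n$ large and $\mu$ depending on $\eps$. In their concluding remarks they predicted the exact version and identified their technical lemma as the obstacle.

We keep their plan of switching over $6$-cycles and balancing two dense pieces, and we simplify it in three ways. The main change is in Section~\ref{sec:ext}, where the balancing matching comes from one random sample and one variance estimate, so the technical lemma is not needed. Second, a single density condition (Section~\ref{sec:switch}) covers both the non-extremal graphs and the two pieces of an extremal graph, and its failure leads directly to those pieces (Section~\ref{sec:dich}). This removes robust expansion, superextremality and the Moon--Moser theorem. Third, a few lines of counting replace the local lemma. The theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:remarks} lists some questions.

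\section{Switching in well-joined graphs}\label{sec:switch}

In Sections~\ref{sec:switch}--\ref{sec:ext} we fix
$$
\gamma=10^{-6},\qquad \mu=10^{-14},\qquad n\geq 1/\mu\;.
$$
We write $e(S,T)$ for the number of edges between $S$ and $T$, and $M(v)$ for the partner of a vertex $v$ in a perfect matching $M$. A \emph{non-edge} of a bipartite graph is a non-adjacent pair of vertices on opposite sides.

\begin{definition*}
A balanced bipartite graph $J$ with minimum degree $\delta(J)$ is \emph{well-joined} if $e(S,T)\geq\gamma n^2$ for all sets $S,T$ on opposite sides of $J$ with $|S|,|T|\geq\delta(J)$.
\end{definition*}

Here $n$ is the fixed parameter, and $J$ may have fewer than $2n$ vertices. The next lemma uses the switching of~\cite{CP}, which Glock and Joos~\cite{GJ} applied under the related hypothesis of super-regularity. Its last step is the induction behind the local lemma, written as a count in the manner of Rosenfeld~\cite{Ros} (see also~\cite{WW}).

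\begin{lemma}\label{lem:switch}
Let $H$ be a vertex-disjoint union of well-joined graphs, with at most $2n$ vertices in total. For every $\mu n$-bounded system of conflicts, $H$ has a conflict-free perfect matching.
\end{lemma}

\begin{proof}
We first check Hall's condition in a well-joined graph $J$. Suppose that a set $S$ on one side has $|N(S)|<|S|$, and let $T$ be the complement of $N(S)$ in the other side. Then $e(S,T)=0$, and $|N(T)|<|T|$ because $J$ is balanced. Being larger than their neighbourhoods, $S$ and $T$ both have more than $\delta(J)$ vertices, a contradiction. Hence $H$ has a perfect matching.

For $X\subseteq V(H)$, let $\cM(X)$ be the set of perfect matchings of $H$ in which no two edges contained in $X$ conflict. These sets shrink as $X$ grows, and $\cM(\emptyset)\neq\emptyset$. For a matching $F$, let $\cM(X;F)$ consist of the members of $\cM(X)$ that include $F$.

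\begin{claim}
If $F$ is a matching with $|F|\leq 2$ and $V(F)\cap X=\emptyset$, then for every $ab\in F$,
$$
|\cM(X;F)|\leq \frac{2}{\gamma n}\,|\cM(X;F\sm\{ab\})|\;.
$$
\end{claim}

\begin{proof}
Let $M\in\cM(X;F)$, and let $J$ be the well-joined graph containing $ab$. The sets $S=M(N(a))$ and $T=M(N(b))$ lie on opposite sides of $J$ and have at least $\delta(J)$ vertices each. So there are at least $\gamma n^2$ edges $st$ with $s\in S$ and $t\in T$. Discard those that belong to $M$, meet $V(F)$, or conflict with an edge of $M$. At least $\gamma n^2-n-4n-\mu n^2\geq\gamma n^2/2$ remain.

For each remaining edge $st$, the edges $ab$, $sM(s)$ and $tM(t)$ are distinct, and
$$
M'=\big(M\sm\{ab,\,sM(s),\,tM(t)\}\big)\cup\{aM(s),\,bM(t),\,st\}
$$
is a perfect matching that includes $F\sm\{ab\}$. Since $a,b\notin X$, the only new edge that can be contained in $X$ is $st$, which conflicts with no edge of $M$. Thus $M'\in\cM(X;F\sm\{ab\})$.

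We can recover $M$ from $M'$ and the edge $st\in M'$, since $M(s)=M'(a)$ and $M(t)=M'(b)$. So each $M'$ arises at most $n$ times, which proves the claim.
\end{proof}

Choose $X$ to maximise $2^{|X|}|\cM(X)|$. Then $\cM(X)\neq\emptyset$, so it is enough to show that $X=V(H)$. Suppose that $v\notin X$. Every member of $\cM(X)\sm\cM(X\cup\{v\})$ includes a conflicting pair $F$ of disjoint edges whose vertices are $v$ and three vertices of $X$. There are at most $n\cdot\mu n$ such pairs. For each of them, two applications of the claim and the choice of $X$ give
$$
|\cM(X;F)|\leq|\cM(X\sm V(F);F)|\leq\frac{4}{\gamma^2n^2}\,|\cM(X\sm V(F))|\leq\frac{32}{\gamma^2n^2}\,|\cM(X)|\;.
$$
As $32\mu/\gamma^2<1/2$, we obtain $|\cM(X\cup\{v\})|>|\cM(X)|/2$, contrary to the choice of $X$.
\end{proof}

\section{A dichotomy}\label{sec:dich}

An example from~\cite{CP} shows that a Dirac bipartite graph need not be well-joined. For odd $n$, take complete bipartite graphs on $(A_1,B_1)$ and $(A_2,B_2)$ with $|A_1|=|B_2|=(n+1)/2$, and add a perfect matching between $A_1$ and $B_2$. We show that every exception has two nearly complete pieces of this kind. As in~\cite{CP}, we reduce their imbalance by moving vertices.

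\begin{lemma}\label{lem:dich}
Let $G=(A\cup B,E)$ be a Dirac bipartite graph on $2n$ vertices that is not well-joined. Then there are partitions $A=A_1\cup A_2$ and $B=B_1\cup B_2$ such that, with $\ell=|A_1|-|B_1|=|B_2|-|A_2|$:
\begin{itemize}
\item[(P1)] each $G[A_i,B_i]$ has minimum degree at least $n/150$ and at most $22\gamma n^2$ non-edges;
\item[(P2)] $0\leq\ell\leq 11\gamma n$;
\item[(P3)] if $\ell>0$, then $G[A_1,B_2]$ has maximum degree at most $n/80$ and at least $\ell n/5$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\delta(G)\geq\lceil n/2\rceil$, there are $S\subseteq A$ and $T\subseteq B$ of size $\lceil n/2\rceil$ with $e(S,T)<\gamma n^2$. Put $U_1=S\cup(B\sm T)$ and $U_2=(A\sm S)\cup T$. We have
$$
e(S,B\sm T)\geq |S|\,n/2-\gamma n^2\geq|S|\,|B\sm T|-\gamma n^2\;,
$$
so $G[U_1]$ has at most $\gamma n^2$ non-edges. By symmetry, so does $G[U_2]$.

Say that a vertex \emph{fits} $i\in\{1,2\}$ if it has at least $n/100$ neighbours in $U_i$. Every vertex fits $1$ or $2$. A vertex of $U_i$ that does not fit $i$ lies in at least $2n/5$ non-edges of $G[U_i]$, so there are at most $4\gamma n^2/(2n/5)=10\gamma n$ such vertices in total.

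Start with $A_i=A\cap U_i$ and $B_i=B\cap U_i$, and move each of these vertices to the other piece; the sets $U_i$ stay fixed. Now $|\ell|\leq 10\gamma n+1\leq 11\gamma n$. Exchanging the indices $1$ and $2$ throughout if necessary, assume that $\ell\geq0$. Next, as long as $\ell>0$ and some vertex of $A_1$ fits $2$ or some vertex of $B_2$ fits $1$, move such a vertex to the other piece. Each of these moves lowers $\ell$ by one, so (P2) holds at the end, and at most $21\gamma n$ vertices have been moved altogether.

Every vertex fits the index of its final piece, so it has at least $n/100-21\gamma n\geq n/150$ neighbours there. Each move adds at most $n$ non-edges to a piece. This gives (P1).

Suppose that $\ell>0$ at the end. As no further move is possible, all degrees in $G[A_1,B_2]$ are at most $n/100+21\gamma n\leq n/80$. Since $|B_1|+|A_2|=n-\ell$, one of $B_1$ and $A_2$ has at most $n/2-\ell/2$ vertices. Accordingly, either every vertex of $A_1$ has at least $\ell/2$ neighbours in $B_2$, or every vertex of $B_2$ has at least $\ell/2$ neighbours in $A_1$. Both sets have at least $\lfloor n/2\rfloor-21\gamma n\geq 2n/5$ vertices, and (P3) follows.
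\end{proof}

\section{The extremal case}\label{sec:ext}

To balance the pieces of Lemma~\ref{lem:dich}, we will fix a conflict-free matching of $\ell$ edges between $A_1$ and $B_2$ and delete all edges that conflict with it. Few edges are deleted in total, but we must ensure that few are deleted at each vertex.

\subsection{Sampling a partial matching}

A random choice of edges may overload a given vertex with constant probability, so a union bound over the vertices fails. Instead, each overloaded vertex rejects the chosen edges that cost it the most. The probability that a vertex rejects an edge is then at most proportional to what that edge costs it, and these costs have a small sum. This rule comes from randomised rounding for packing integer programs: see Bansal, Korula, Nagarajan and Srinivasan~\cite{BKNS} and, for bounded column sums as here, Chekuri, Quanrud and Torres~\cite{CQT}.

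\begin{lemma}\label{lem:sample}
Let $G$ be a balanced bipartite graph on $2n$ vertices with a $\mu n$-bounded system of conflicts, and let $C\subseteq E(G)$ have at most $n/80$ edges at each vertex. Then there is a conflict-free matching $M^*\subseteq C$ with $|M^*|\geq 5|C|/n$ such that, at each vertex, at most $21\mu n$ edges of $G$ conflict with an edge of $M^*$.
\end{lemma}

\begin{proof}
For $v\in V(G)$ and $e\in C$, let $w_v(e)$ be the number of edges of $G$ at $v$ that conflict with $e$. The bound on conflicts gives
\begin{equation}\label{eq:w}
w_v(e)\leq\mu n\;,\qquad \sum_{v\in V(G)}w_v(e)\leq2\mu n\;,\qquad\sum_{e\in C}w_v(e)\leq\mu n^2\;.
\end{equation}
Form $R\subseteq C$ by taking each edge independently with probability $p=10/n$, and put
$$
L_v(e)=\sum_{\substack{f\in R\sm\{e\}\\ w_v(f)\leq w_v(e)}}w_v(f)\;.
$$
Say that $e\in C$ is \emph{blocked} if
\begin{itemize}
\item[i)] some edge of $R\sm\{e\}$ shares a vertex with $e$ or conflicts with $e$, or
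\item[ii)] $L_v(e)\geq20\mu n$ for some vertex $v$.
\end{itemize}
Let $M^*$ consist of the edges of $R$ that are not blocked. By i), it is a conflict-free matching. Given a vertex $v$, and assuming $M^*\neq\emptyset$, choose $e\in M^*$ with $w_v(e)$ largest. By ii),
$$
\sum_{f\in M^*}w_v(f)\leq w_v(e)+L_v(e)\leq 21\mu n\;.
$$
So the required bound at each vertex holds for every outcome, and it remains to estimate $|M^*|$.

Fix $e\in C$. The probability of i) is at most $(2n/80+\mu n)p=1/4+10\mu$. By~\eqref{eq:w}, the mean of $L_v(e)$ is at most $p\mu n^2=10\mu n$. Its terms are independent and lie in $[0,w_v(e)]$, so its variance is at most $10\mu n\,w_v(e)$. By Chebyshev's inequality and~\eqref{eq:w}, the probability of ii) is at most
$$
\sum_{v}\bP\big(L_v(e)\geq20\mu n\big)\leq\sum_{v}\frac{10\mu n\,w_v(e)}{(10\mu n)^2}\leq\frac15\;.
$$
Thus $e$ is blocked with probability at most $1/2$. This event depends only on $R\sm\{e\}$, so $\bP(e\in M^*)\geq p/2$. Hence $\bE|M^*|\geq5|C|/n$, and some outcome attains this bound.
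\end{proof}

\subsection{Extending it to a perfect matching}

Once the balancing matching is removed, both pieces are well-joined.

\begin{lemma}\label{lem:ext}
Let $G$ be a Dirac bipartite graph on $2n$ vertices that is not well-joined. For every $\mu n$-bounded system of conflicts, $G$ has a conflict-free perfect matching.
\end{lemma}

\begin{proof}
Take the partitions given by Lemma~\ref{lem:dich}. If $\ell=0$, let $M^*=\emptyset$. Otherwise, by (P3), Lemma~\ref{lem:sample} applies to the edge set $C$ of $G[A_1,B_2]$ and yields a matching with at least $\ell$ edges. Let $M^*$ consist of exactly $\ell$ of them.

For $i\in\{1,2\}$, obtain $H_i$ from $G[A_i,B_i]$ by deleting the vertices covered by $M^*$ and all edges that conflict with an edge of $M^*$. Then $H_i$ is balanced. By (P1) and (P2),
$$
\delta(H_i)\geq n/150-\ell-21\mu n\geq n/200\;,
$$
and $H_i$ has at most $22\gamma n^2+\ell\mu n\leq23\gamma n^2$ non-edges. So any two sets of at least $\delta(H_i)$ vertices on opposite sides of $H_i$ span at least $(n/200)^2-23\gamma n^2=2\gamma n^2$ edges, and $H_i$ is well-joined.

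By Lemma~\ref{lem:switch}, $H_1\cup H_2$ has a conflict-free perfect matching. None of its edges conflicts with an edge of $M^*$, so adding $M^*$ gives a conflict-free perfect matching of $G$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:conflicts}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:conflicts}]
If $n<1/\mu$, there are no conflicts, and any perfect matching of $G$ will do. If $n\geq1/\mu$, apply Lemma~\ref{lem:switch} when $G$ is well-joined and Lemma~\ref{lem:ext} when it is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\mu=10^{-14}$, and let two distinct edges conflict when they have the same colour. This system is $\mu n$-bounded, and the perfect matching given by Theorem~\ref{thm:conflicts} is rainbow.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\begin{itemize}
\item[1)] Our constants were chosen to make the inequalities easy to check. A construction in~\cite{CP} shows that Theorem~\ref{thm:main} fails for $\mu>1/4$. It would be interesting to know whether colourings and systems of conflicts have the same optimal constant.

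\item[2)] Does the rainbow version of Dirac's theorem in~\cite{CP2} extend to $\mu n$-bounded systems of conflicts? The proof of Lemma~\ref{lem:sample} works in any graph of maximum degree at most $n$, so it may be able to replace the technical lemma there as well. We have not pursued this.
\end{itemize}

{\small
\begin{thebibliography}{10}

\bibitem{AHP}
E.~Aigner-Horev, D.~Hefetz, and Y.~Person.
\newblock Resilience of rainbow {H}amilton cycles in pseudorandom graphs.
\newblock {\em arXiv:2609.26655}, 2026.

\bibitem{BKNS}
N.~Bansal, N.~Korula, V.~Nagarajan, and A.~Srinivasan.
\newblock On $k$-column sparse packing programs.
\newblock In {\em Integer Programming and Combinatorial Optimization (IPCO)}, 2010. arXiv:0908.2256.

\bibitem{CQT}
C.~Chekuri, K.~Quanrud, and M.~R. Torres.
\newblock $\ell_1$-sparsity approximation bounds for packing integer programs.
\newblock In {\em Integer Programming and Combinatorial Optimization (IPCO)}, 2019. arXiv:1902.08698.

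\bibitem{CP}
M.~Coulson and G.~Perarnau.
\newblock Rainbow matchings in {D}irac bipartite graphs.
\newblock {\em Random Structures \& Algorithms}, 55(2):271--289, 2019. arXiv:1711.02916.

\bibitem{CP2}
M.~Coulson and G.~Perarnau.
\newblock A rainbow {D}irac's theorem.
\newblock {\em SIAM Journal on Discrete Mathematics}, 34(3), 2020. arXiv:1809.06392.

\bibitem{ES}
P.~Erd{\H{o}}s and J.~Spencer.
\newblock Lopsided {L}ov{\'a}sz local lemma and {L}atin transversals.
\newblock {\em Discrete Applied Mathematics}, 30(2-3):151--154, 1991.

\bibitem{GJ}
S.~Glock and F.~Joos.
\newblock A rainbow blow-up lemma.
\newblock {\em Random Structures \& Algorithms}, 56(4), 2020. arXiv:1802.07700.

\bibitem{Mon}
R.~Montgomery.
\newblock A proof of the {R}yser--{B}rualdi--{S}tein conjecture for large even $n$.
\newblock {\em arXiv:2310.19779}, 2023.

\bibitem{Ros}
M.~Rosenfeld.
\newblock Another approach to non-repetitive colorings of graphs of bounded degree.
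\newblock {\em Electronic Journal of Combinatorics}, 27(3):P3.43, 2020.

\bibitem{WW}
I.~M. Wanless and D.~R. Wood.
\newblock A general framework for hypergraph coloring.
\newblock {\em SIAM Journal on Discrete Mathematics}, 36(3):1663--1677, 2022.

\end{thebibliography}
}
\end{document}
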